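\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}\def\HH{\mathbb H}\def\E{\mathbb E}\def\PP{\mathbb P}
\def\DD{\mathbb D}\def\LL{\mathbb L}
\def\EE{\mathscr E}\def\D{\mathscr D}\def\Ps{\mathscr P}\def\cN{\mathcal N}
\def\d{\mathrm d}\def\e{\mathrm e}\def\m{\mathbf m}\def\n{\mathbf n}
\def\vv{\varepsilon}\def\Lam{\Lambda}\def\lam{\lambda}\def\na{\nabla}
\def\la{\langle}\def\ra{\rangle}\def\eins{\boldsymbol 1}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\Ent}{Ent}

\title{\bf Global stochastic gradient flows on the Wasserstein space and their vanishing noise limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

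\begin{document}
\maketitle

\begin{abstract}
Ren, R\"ockner, Wang and Wittmann constructed martingale solutions of $\d\mu_t=-DW_F(\mu_t)\d t+\d R_t$ for entropy-type energies $W_F$, with a noise $R$ that is confined to a compact subset of the Wasserstein space $\Ps_2$ over $\R^d$. We remove the confinement. In every dimension we exhibit an unrestricted Ornstein--Uhlenbeck process $R$ on $\Ps_2$, with full support, for which $W_F$ belongs to the Dirichlet space and $\|DW_F\|^2$ has all exponential moments. The admissible energies include that of the classical porous medium equation and need not be convex. We solve the martingale problem globally, prove uniqueness among solutions with $L^p$-densities, $p>2$, and establish a logarithmic Sobolev inequality for the invariant measure. Finally, for generalized porous media equations with bounded, possibly degenerate diffusivity, we show that the stochastic flow converges to the deterministic one as the intensity of the noise tends to zero.
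\end{abstract}

\section{Introduction}

\subsection{Porous media equations and Wasserstein diffusions}

Since \cite{JKO} and \cite{Otto}, many parabolic equations have been understood as gradient flows on a space of probability measures. By \cite{RR}, one of them is the generalized porous media equation
\begin{equation}\label{PME}
\partial_t\rho=\Delta\beta(\rho)+\dv\big(b(\rho)\rho\na\Phi\big)\qquad\text{on }(0,\infty)\times\R^d.
\end{equation}
Its energy is $W_F(\rho\,\d x)=\int F(x,\rho(x))\d x$, where
\begin{equation}\label{Fq}
F(x,s)=s\Phi(x)+\int_0^s\!\!\int_1^t\frac{q(r)}r\,\d r\,\d t,\qquad q=\frac{\beta'}b .
\end{equation}
If $D$ denotes the intrinsic derivative and $D^\gamma=\gamma D$ with the weight $\gamma(x,\rho\,\d x)=b(\rho(x))$, then \eqref{PME} reads $\dot\mu_t=-D^\gamma W_F(\mu_t)$. This article is about the stochastic equation
\begin{equation}\label{SGF}
\d\mu_t=-D^\gamma W_F(\mu_t)\,\d t+\d R_t ,
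\end{equation}
in which $R$ is a reversible diffusion on $\Ps_2$ with the square-field operator of Otto's geometry,
\begin{equation}\label{Gamma}
\Gamma(u,v)(\mu)=\int_{\R^d}\gamma(x,\mu)\la Du(\mu)(x),Dv(\mu)(x)\ra\,\mu(\d x).
\end{equation}

Diffusions with such a square-field operator were constructed over compact base spaces in \cite{RS,DS,St}. Over $\R^d$, Ren and Wang \cite{RW} introduced Gaussian measures $\Lam$ on $\Ps_2$ as images of Gaussian measures on an $L^2$-space. They proved a logarithmic Sobolev inequality for the corresponding Ornstein--Uhlenbeck form, and they studied perturbations by potentials under abstract integrability conditions. The associated process was obtained in \cite{RWW}.

Equation \eqref{SGF} was posed by Ren, R\"ockner, Wang and Wittmann \cite{RRWW}, whose paper is our starting point. Two later works are close to it. Grothaus and Wittmann \cite{GW} compute the generator of an Ornstein--Uhlenbeck process with a modified square-field operator, and give a criterion for a Gaussian measure on $\Ps_2$ to be carried by absolutely continuous measures. Delarue and Likibi Pellat \cite{DL} prove well-posedness and smoothing properties for the rearranged stochastic heat equation with an entropy drift. Their model is one-dimensional and has a coloured noise. In a different direction, small noise asymptotics for conservative SPDEs with spatially correlated noise are studied in \cite{FG}.

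\subsection{From localized to global stochastic gradient flows}

Let $\EE$ be the Dirichlet form of $R$ and $A$ its generator. As in \cite{RRWW}, solving \eqref{SGF} means that
\begin{equation}\label{MP}
u(\mu_t)-u(\mu_0)-\int_0^t\big(Au-\Gamma(W_F,u)\big)(\mu_s)\,\d s,\qquad t\ge0,
\end{equation}
is a martingale for every $u\in\D(A)$. The difficulty is the choice of $R$. Already for the entropy, $\Gamma(W_F,W_F)$ is the Fisher information, which is infinite on a dense subset of $\Ps_2$.

In \cite{RRWW} the reference measure is the law of $\lam\circ\phi^{-1}$, where $\phi$ is a smooth Gaussian field conditioned to be a diffeomorphism. This yields a diffusion that is reversible for $\e^{-W_F}\Lam$. However, as explained in \cite[Sect.~4]{RRWW}, it does not yield $W_F\in\D(\EE)$. For the energy \eqref{Fq}, with $q$ bounded above and away from zero, \eqref{MP} is solved there after a second conditioning, which bounds $\phi(0)$, $\na\phi$, $\na^2\phi$ and $\na\phi^{-1}$ by a number $n$. Both the noise and the solution then depend on $n$ and live on a compact set. Uniqueness, the long-time behaviour and the convergence to \eqref{PME} are not addressed.

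We take $\phi$ very rough and do not condition at all. The measure $\lam\circ\phi^{-1}$ is the occupation measure of $\phi$, and by a principle going back to Berman (see \cite{GH}) rough Gaussian fields have smooth occupation densities. Our field is a dyadic analogue of fractional Brownian motion with a small Hurst index $H$. Its occupation density has compact support, but it is of class $C^2$, and by Glaeser's inequality \cite{Gl} this suffices to control the Fisher information.

To connect \eqref{SGF} with \eqref{PME}, we slow down the noise:
\begin{equation}\label{SGFe}
\d\mu^\vv_t=-D^\gamma W_F(\mu_t^\vv)\,\d t+\d R_{\vv t}.
\end{equation}
The generator is now $\vv A-\Gamma(W_F,\cdot)$. One cannot simply let $\vv\to0$ in this expression, because the test functions $\mu\mapsto\mu(\varphi)$ are not known to belong to $\D(A)$. We use instead that permuting the pieces of $\phi$ leaves $\lam\circ\phi^{-1}$ unchanged. This gives a bound on the Gaussian restoring force which holds under \emph{every} law $\m\ll\Lam$, however far from equilibrium (Lemma \ref{lem:relabel}).

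\subsection{Outline and main results}

Fix $d\ge1$ and $m\ge0$. Section \ref{ssec:dyadic} defines an explicit Gaussian measure $\Lam$ with full support in $\Ps_2$, and $R$ denotes its Ornstein--Uhlenbeck process. The same $\Lam$ serves for all energies of growth order $m$ in the sense of Condition $(C_2)$. These include \eqref{Fq} whenever $\Phi$ is Lipschitz and $|q(s)|\le K(1+s)^m$. We prove the following.
\begin{itemize}
\item $W_F\in\D(\EE)$, and $|W_F|$ and $\Gamma(W_F,W_F)$ have exponential moments of every order (Proposition \ref{prp:W}).
\item There is a diffusion on $\Ps_2$, with fully supported invariant measure $\Lam_F\propto\e^{-W_F}\Lam$, which solves \eqref{MP} for all $u\in\D(A)$ from quasi-every starting point (Theorem \ref{thm:main} (i), (ii)).
\item The solution is unique among processes with $L^p(\Lam)$-densities, $p>2$. The measure $\Lam_F$ satisfies a logarithmic Sobolev inequality (Theorem \ref{thm:main} (iii), (iv)).
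\item Suppose that $q$ is continuous, bounded and positive, with degeneracy allowed at $0$. Then the solutions of \eqref{SGFe} with bounded initial free energy are tight, and all their limits solve \eqref{PME}. Under a uniqueness condition for \eqref{PME} they converge in probability, uniformly on bounded time intervals (Theorem \ref{thm:limit}).
\end{itemize}
The first three statements, and the identification of limits in the fourth, cover the generalized porous media equations considered in \cite{RRWW}. We make no claim about the conditioned reference measures used there, and we do not prove the vanishing noise limit for unbounded $q$.

Section \ref{sec:noise} contains the preliminaries and the regularity of $\Lam$. Section \ref{sec:pert} treats \eqref{SGF}, and Section \ref{sec:limit} treats \eqref{SGFe}.

\section{A rough Gaussian measure on the Wasserstein space}\label{sec:noise}

\subsection{Preliminaries}\label{ssec:prelim}

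Let $\lam$ be Lebesgue measure on $[0,1)$ and $\HH=L^2([0,1)\to\R^d,\lam)$, with norm $\|\cdot\|$. The map
$$\Psi:\HH\to\Ps_2,\qquad\Psi(\phi)=\lam\circ\phi^{-1},$$
is a surjective contraction. Up to null sets, $([0,1),\lam)$ is isomorphic to $\R^d$ with any absolutely continuous probability measure, so this is the setting of \cite{RW,RRWW}. Let $G$ be a centred non-degenerate Gaussian measure on $\HH$ with covariance operator of norm at most $1$. Then $\Lam=G\circ\Psi^{-1}$ has full support.

We always write $\mu=\Psi(\phi)$ and regard functions of $\mu$ as functions of $\phi$. The norm and inner product of $L^2(\R^d\to\R^d,\mu)$ carry the index $\mu$, and $M(\mu):=\mu(|\cdot|^2)^{1/2}=\|\phi\|$. By Fernique's theorem, $\Lam(\e^{cM^2})<\infty$ for some $c>0$.

The intrinsic derivative is defined by $\frac{\d}{\d t}\big|_{t=0}u(\mu\circ(\mathrm{id}+tX)^{-1})=\la Du(\mu),X\ra_\mu$. The class $C_b^1(\Ps_2)$ consists of the bounded continuous functions for which $Du(\mu)(x)$ exists and has a bounded, jointly continuous version. For such $u$, the function $u\circ\Psi$ is Fr\'echet differentiable, with gradient $Du(\mu)\circ\phi$ (see \cite[Sect.~2]{RW} and \cite[Lem.~3.2]{RWW}).

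For $1<p<\infty$ let $\LL^p$ be the space of measurable fields $X(x,\mu)$ with $\int\|X\|_\mu^p\,\d\Lam<\infty$. The Gaussian gradient is closable in $L^p(G)$, and $X\mapsto X\circ\phi$ embeds $\LL^p$ isometrically into $L^p(G;\HH)$. Hence $(D,C_b^1(\Ps_2))$ is closable from $L^p(\Lam)$ to $\LL^p$. We denote the domain of the closure by $\DD^p$, and put $\DD=\bigcap_p\DD^p$. The usual rules hold: the chain rule, the product rule with H\"older exponents, and $Du=0$ a.e.\ on $\{u=0\}$. The graph of $D$ is weakly closed.

Fix $K\ge1$ and a measurable weight $\gamma:\R^d\times\Ps_2\to[K^{-1},K]$. With $\Gamma$ as in \eqref{Gamma}, let
$$\EE(u,v)=\int\Gamma(u,v)\,\d\Lam,\qquad\D(\EE)=\DD^2 .$$
We write $A$ for the generator, $T_t$ for the semigroup, and abbreviate $\Gamma(u)=\Gamma(u,u)$, $\EE(u)=\EE(u,u)$. Gross's inequality and the Gaussian $L^p$-Poincar\'e inequality \cite{Pi}, applied to $u\circ\Psi$, give
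\begin{equation}\label{LSI0}
\Ent_\Lam(u^2)\le2K\EE(u),\qquad\|u-\Lam(u)\|_{L^p(\Lam)}\le C_p\|Du\|_{\LL^p}.
\end{equation}
Moreover, $\D(\EE)$ is compactly embedded in $L^2(\Lam)$ by \cite[Sect.~3.2]{RW}. Suppose that $g\ge0$ and $\Lam(\e^{ag})<\infty$ for all $a>0$. The entropy inequality $a\Lam(gu^2)\le\Ent_\Lam(u^2)+\Lam(u^2)\log\Lam(\e^{ag})$ and \eqref{LSI0} then imply
\begin{equation}\label{formbd}
\Lam(gu^2)\le\delta\,\EE(u)+C_{g,\delta}\,\Lam(u^2),\qquad u\in\D(\EE),\ \delta>0 .
\end{equation}

We use the following facts from \cite[Chaps.~IV--VI]{MR} and \cite[Chaps.~4, 5]{FOT}. Let $\EE'$ be a quasi-regular, local, conservative Dirichlet form on $L^2(\Ps_2,\Lam')$, where $\Lam'$ is finite, and let $\Gamma'$ be its square-field operator. Then $\EE'$ is properly associated with a non-terminating diffusion $((\mu_t),(\PP^\mu))$. For continuous $u\in\D(\EE')$, the martingale part $N^u$ of $u(\mu_t)$ has quadratic variation $2\int_0^t\Gamma'(u)(\mu_s)\d s$. Under $\int\PP^\mu\Lam'(\d\mu)$ the time reversal $\iota$ of $[0,T]$ preserves the law of the path, and the Lyons--Zheng decomposition holds:
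\begin{equation}\label{LZ}
u(\mu_t)-u(\mu_0)=\tfrac12N^u_t+\tfrac12\big(N^u_{T-t}-N^u_T\big)\circ\iota,\qquad 0\le t\le T.
\end{equation}
We also need the resolvent $\mathcal Rg(\mu)=\E^\mu\int_0^\infty\e^{-t}g(\mu_t)\d t$ on $L^1$.

\begin{lem}\label{lem:L1}
If $g\in L^1(\Lam')$, then $\mathcal Rg$ is defined quasi-everywhere and is quasi-continuous. The process $\mathcal Rg(\mu_t)-\int_0^t(\mathcal Rg-g)(\mu_s)\d s$ is a $\PP^\mu$-martingale for quasi-every $\mu$.
\end{lem}
\begin{proof}
For bounded $g\ge0$, the function $\mathcal Rg$ is quasi-continuous and $\EE_1'(\mathcal Rg,v)=\Lam'(gv)$ for $v\in\D(\EE')$. With $v=\mathcal Rg\wedge a$ we get
$$a^2\,\mathrm{Cap}(\mathcal Rg>a)\le\EE'_1(v,v)\le\EE_1'(\mathcal Rg,v)\le a\Lam'(g).$$
The bound on the capacity extends to $0\le g\in L^1$ by monotone convergence. Apply it to $|g|\eins_{\{|g|>j\}}$. It follows that $\mathcal R|g|<\infty$ quasi-everywhere, and that $\mathcal Rg$ is a quasi-uniform limit of quasi-continuous functions. Where $\mathcal R|g|(\mu)<\infty$, the Markov property shows that $\e^{-t}\mathcal Rg(\mu_t)+\int_0^t\e^{-s}g(\mu_s)\d s$ is a $\PP^\mu$-martingale. Integrating $\e^t$ against it gives the claim.
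\end{proof}

\subsection{The dyadic Gaussian measure}\label{ssec:dyadic}

For a binary word $w$ of length $|w|=n\ge0$, let $S_w\subset[0,1)$ be the corresponding dyadic interval of length $2^{-n}$. Let $\xi_*$ and $(\xi_w)_w$ be independent standard Gaussian vectors in $\R^d$. We assume from now on:
\begin{enumerate}
\item[$(C_1)$] $G$ is the law of
$$\phi=\xi_*+\sum_{n\ge0}\sigma_n\sum_{|w|=n}\xi_w\,(\eins_{S_{w0}}-\eins_{S_{w1}}),\qquad\sigma_n=2^{-Hn},$$
where $0<H\le\big(10(d+2)^2(m+1)\big)^{-1}$.
\end{enumerate}
The covariance operator is diagonal in the Haar basis, with eigenvalues $1$ and $2^{-n}\sigma_n^2$. Its trace is $d(1+\sum\sigma_n^2)<\infty$. Thus Section \ref{ssec:prelim} applies. We put $\alpha=(d+2)H$, so that $\alpha\le1/30$.

Let $x_w$ be the mean of $\phi$ over $S_w$. Let $\Pi_n\phi=\sum_{|w|=n}x_w\eins_{S_w}$ and $Q_n=\Pi_{n+1}-\Pi_n$. Under $G$, the vector $x=(x_w)_{|w|=n}$ is independent of $\phi^\perp=\phi-\Pi_n\phi$. It has a Lebesgue density proportional to $\e^{-U_n}$, where
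\begin{equation}\label{Un}
2U_n=|\xi_*|^2+\sum_{|w|<n}|\xi_w|^2=\|\Pi_0\phi\|^2+\sum_{i<n}2^i\sigma_i^{-2}\|Q_i\phi\|^2 .
\end{equation}
After $S_w$ is rescaled to $[0,1)$, the restrictions of $\phi^\perp$ to the intervals $S_w$, $|w|=n$, are independent copies of $\sigma_n(\phi-\xi_*)$.

Write $\|\cdot\|_*$ for the norm of the Sobolev space $W^{d+2,1}(\R^d)$, which embeds into $C_b^2(\R^d)$. Integrals with a density $\rho$ in the denominator are taken over $\{\rho>0\}$. The next lemma is a local form of Glaeser's inequality.

\begin{lem}\label{lem:Gl}
If $0\le\rho\in W^{d+2,1}(\R^d)$, then $|\na\rho|^2\le C\|\rho\|_*\,\rho$ and $I(\rho):=\int|\na\rho|^2/\rho\,\d x\le C\|\rho\|_*$.
\end{lem}
\begin{proof}
Let $a(x)=\sup_{|y-x|\le1}(\rho+|\na^2\rho|)(y)$. The Sobolev embedding on the cubes $x+[-1,1]^d$ gives $\|a\|_{\infty}+\|a\|_{L^1}\le C\|\rho\|_*$. By Taylor's formula, $0\le\rho(x)-t|\na\rho(x)|+t^2a(x)/2$ for $0<t\le1$. Where $\rho(x)>0$, the choice $t^2=\rho(x)/a(x)$ yields $|\na\rho|^2\le3a\rho$. Where $\rho(x)=0$, the gradient vanishes.
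\end{proof}

\begin{prp}\label{prp:smooth}
$\Lam$-almost every $\mu$ has a density $\rho=\rho_\mu\in C_c^2(\R^d)$. The variables $Z=\|\rho\|_*\ge1$ and $r=\|\phi-\xi_*\|_{L^\infty(\lam)}$ satisfy
$$G(\e^{cr^2})<\infty\ \text{ for some }c>0,\qquad G\big(\exp(aZ^{1/(3\alpha)})\big)<\infty\ \text{ for all }a>0 .$$
\end{prp}
\begin{proof}
(1) The series $\sum_n\sigma_n\max_{|w|=n}|\xi_w|$ dominates $r$ and has finite mean. Fernique's theorem gives the claim on $r$.

(2) Let $p_s$ be the kernel of $\e^{s\Delta}$. Put $s_n=\frac12\sum_{i\ge n}\sigma_i^2$ and $\rho^{(n)}=2^{-n}\sum_{|w|=n}p_{s_n}(\cdot-x_w)$. Then $\rho^{(n)}\d x\to\mu$ weakly, and $\rho^{(n+1)}-\rho^{(n)}$ equals
$$2^{-n}\sum_{|w|=n}\Big[\tfrac12p_{s_{n+1}}(\cdot-x_w-\sigma_n\xi_w)+\tfrac12p_{s_{n+1}}(\cdot-x_w+\sigma_n\xi_w)-p_{s_n}(\cdot-x_w)\Big].$$
Given $\Pi_n\phi$, the brackets are independent and centred. Their norms in the Hilbert space $W^{d+2,2}$ are at most $C\sigma_n^{-(d+2)-d/2}\le C2^{3\alpha n/2}$. By symmetrization and the Kahane--Khintchine inequality, the norm of $\rho^{(n+1)}-\rho^{(n)}$ in $L^p(G;W^{d+2,2})$ is at most $C_p2^{-(1-3\alpha)n/2}$. This is summable, so $\mu$ has a density $\rho\in\bigcap_pL^p(G;W^{d+2,2})$. Its support lies in a ball of radius $r$. Hence $Z\le Cr^{d/2}\|\rho\|_{W^{d+2,2}}$ has moments of all orders.

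(3) Let $N=2^n$. By self-similarity,
\begin{equation}\label{clouds}
\rho=\frac1N\sum_{|w|=n}\rho_w,\qquad\rho_w=\sigma_n^{-d}\,\tilde\rho_w\Big(\frac{\cdot-x_w}{\sigma_n}\Big),\qquad\|\rho_w\|_*\le N^\alpha Z_w .
\end{equation}
Here $\rho_w$ is the normalized occupation density of $\phi$ on $S_w$, the $\tilde\rho_w$ depend only on $\phi^\perp$, and the $Z_w=\|\tilde\rho_w\|_*$ are independent copies of $Z$. For $p\ge2$, the Marcinkiewicz--Zygmund inequality gives
$$\|Z\|_{L^p}\le N^\alpha\big(\|Z\|_{L^1}+C_0\sqrt{p/N}\,\|Z\|_{L^p}\big)$$
with a universal $C_0$. Choose $N\le Cp^2$ such that $C_0\sqrt p\,N^{-1/4}\le\frac12$. Since $\alpha\le\frac14$ and $\|Z\|_{L^p}<\infty$, we obtain $\|Z\|_{L^p}\le Cp^{2\alpha}$. Therefore $G(Z^{j/(3\alpha)})\le(Cj)^{2j/3}$ for $j\ge1$, and the exponential series converges.
\end{proof}

Truncation and dominated convergence now show that $M^2$ and $\mu\mapsto\mu(|\cdot|^4)$ belong to $\DD$, with $DM^2(\mu)(x)=2x$.

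\section{Global perturbation by energy functionals}\label{sec:pert}

The energies are subject to a growth condition only.
\begin{enumerate}
\item[$(C_2)$] $F(x,s)=\int_0^sF'(x,t)\d t$, where $F'$ is locally Lipschitz on $\R^d\times(0,\infty)$ and
$$|\na_xF'(x,s)|+s\,|\partial_sF'(x,s)|\le K(1+s)^m\qquad\text{a.e.}$$
\end{enumerate}

\begin{exa}
The function \eqref{Fq} satisfies $(C_2)$ if $\Phi$ is Lipschitz and $q$ is measurable with $|q(s)|\le C(1+s)^m$. The choice $q=1$ gives the entropy. The choice $q(s)=(m+1)s^m$, $\Phi=0$, $b=1$ gives $\partial_t\rho=\Delta\rho^{m+1}$. No sign condition on $q$ is needed in this section.
\end{exa}

\begin{prp}\label{prp:W}
Assume $(C_1)$ and $(C_2)$. Then $W_F\in\DD$, and for $\Lam$-a.e.\ $\mu$,
$$DW_F(\mu)=\na\big[F'(\cdot,\rho_\mu(\cdot))\big]\qquad\text{a.e.\ on }\{\rho_\mu>0\}.$$
In the case \eqref{Fq} this equals $\na\Phi+q(\rho_\mu)\na\rho_\mu/\rho_\mu$. Moreover,
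\begin{equation}\label{expmom}
\Lam\big(\exp(a|W_F|+a\Gamma(W_F))\big)<\infty\qquad\text{for all }a>0,
\end{equation}
and $\e^{aW_F}\in\DD$ for all $a\in\R$.
\end{prp}
\begin{proof}
(1) Integration of $(C_2)$ gives
\begin{equation}\label{Fbd}
|F'(x,s)|+s^{-1}|F(x,s)|\le C(1+|x|+\log^-s+s^{m+1}).
\end{equation}
We also have $s\log^-s\le s|x|+C\e^{-|x|/2}$. Let $V$ denote the claimed gradient, so that $|V|\le K(1+\rho)^m(1+|\na\rho|/\rho)$. With Lemma \ref{lem:Gl} we find
\begin{equation}\label{Wbd}
|W_F|\le C(M+Z^{m+1}),\qquad\|V\|_\mu^2\le CZ^{2m+1}.
\end{equation}
By $(C_1)$ we have $2m+1\le1/(3\alpha)$. So both right-hand sides have all exponential moments, by Proposition \ref{prp:smooth}. It remains to show that $W_F\in\DD$ and $DW_F=V$. The claim on $\e^{aW_F}$ then follows by truncating the exponential function.

(2) Let $\chi$ be a smooth cut-off, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Define $F_j$ by $F_j(x,0)=0$ and
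$$F_j'(x,s)=\chi(x/j)\,F'\big(x,(s\vee j^{-1})\wedge j\big).$$
The function $F_j'$ is bounded, Lipschitz and compactly supported in $x$. For an even mollifier $\tau_\delta$, the function $u_\delta(\mu)=\int F_j(x,\tau_\delta*\mu(x))\d x$ belongs to $C_b^1(\Ps_2)$, and
$$Du_\delta(\mu)=\na\big(\tau_\delta*[F_j'(\cdot,\tau_\delta*\mu)]\big).$$
Let $\delta\to0$. For $\Lam$-a.e.\ $\mu$, the functions $\tau_\delta*[F_j'(\cdot,\tau_\delta*\mu)]$ converge uniformly to $F_j'(\cdot,\rho)$, with Lipschitz constants at most $C_jZ$. Thus $Du_\delta\to V_j:=\na[F_j'(\cdot,\rho)]$ weakly in $L^2(\mu)$, and by domination weakly in $\LL^p$. Also $u_\delta\to W_{F_j}$ boundedly. Hence $W_{F_j}\in\DD$ and $DW_{F_j}=V_j$.

(3) Near any point of $\{\rho>0\}$ we have $V_j=V$ for large $j$. By $(C_2)$ and \eqref{Fbd}, $|V_j|\le C(1+\rho)^{m+1}(1+|\na\rho|/\rho)$ uniformly in $j$. The bound \eqref{Fbd} also holds for $F_j$, uniformly in $j$. Dominated convergence gives $V_j\to V$ in $\LL^p$ and $W_{F_j}\to W_F$ in $L^p(\Lam)$, for every $p$.
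\end{proof}

Define
$$\Lam_F=\frac{\e^{-W_F}\Lam}{\Lam(\e^{-W_F})},\qquad\EE^F(u,v)=\int\Gamma(u,v)\,\d\Lam_F,\quad u,v\in C_b^1(\Ps_2).$$
We call a law on $C([0,\infty);\Ps_2)$ a \emph{regular solution} of \eqref{SGF} if it has two properties. First, its time marginals have $\Lam$-densities which are locally bounded in time in $L^p(\Lam)$, for some $p>2$. Second, \eqref{MP} is a martingale for every $u\in\D(A)$.

\begin{thm}\label{thm:main}
Assume $(C_1)$ and $(C_2)$.
\begin{enumerate}
\item[(i)] $\EE^F$ is closable in $L^2(\Lam_F)$. Its closure is a quasi-regular, local, conservative Dirichlet form, and $\Lam_F$ has full support in $\Ps_2$.
\item[(ii)] The associated diffusion solves \eqref{SGF}. That is, every $u\in\D(A)$ has an $\EE^F$-quasi-continuous version, and for this version \eqref{MP} is a $\PP^\mu$-martingale for $\EE^F$-quasi-every $\mu\in\Ps_2$.
\item[(iii)] For every probability density $k_0\in\bigcup_{p>2}L^p(\Lam)$, the law $\int\PP^\mu k_0(\mu)\Lam(\d\mu)$ is the unique regular solution with initial distribution $k_0\Lam$.
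\item[(iv)] The generator of $\EE^F$ has discrete spectrum, and for some $C_F<\infty$,
$$\Ent_{\Lam_F}(u^2)\le C_F\,\EE^F(u,u),\qquad u\in\D(\EE^F).$$
Consequently the semigroup satisfies $\Ent_{\Lam_F}(T_t^Fh)\le\e^{-4t/C_F}\Ent_{\Lam_F}(h)$ for $h\ge0$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $W=W_F+\log\Lam(\e^{-W_F})$, so that $\Lam_F=\e^{-W}\Lam$. By \eqref{expmom} and H\"older's inequality, there are continuous embeddings
\begin{equation}\label{embed}
L^{p_1}(\Lam)\subset L^{p_2}(\Lam_F)\subset L^{p_3}(\Lam)\qquad\text{for }p_1>p_2>p_3\ge1 .
\end{equation}

(i) An $\EE^F_1$-Cauchy sequence is a Cauchy sequence in $\DD^{3/2}$. Hence $\EE^F$ is closable, $\DD^3\subset\D(\EE^F)\subset\DD^{3/2}$, and the closure is given by the same formula. The Markov property and locality follow from the calculus of $D$, and $\EE^F(1,1)=0$.

Let $g(\mu)=\mu(|\cdot|^4)$. The sets $\{g\le j\}$ are compact in $\Ps_2$. They form a nest, since $u(1-g/j)^+\to u$ in $\DD^3$ for $u\in C_b^1(\Ps_2)$. The core $C_b^1(\Ps_2)$ consists of continuous functions and contains a countable family separating points. These are the three defining properties of quasi-regularity \cite[Def.~IV.3.1]{MR}. Finally, $\Lam_F$ is equivalent to $\Lam$.

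(ii) Put $Lu=Au-\Gamma(W,u)$. This operator is bounded from $\D(A)$, with the graph norm, into $L^p(\Lam)$ for every $p<2$. Hence it is bounded into $L^1(\Lam_F)$. Let $\mathcal R$ be the resolvent of $\EE^F$. By Lemma \ref{lem:L1} it suffices to prove that $u=\mathcal R(u-Lu)$ a.e. Since $(1-A)^{-1}L^\infty$ is dense in $\D(A)$, we may assume that $u$ is bounded.

Let $g$ be bounded and $v=\mathcal Rg$. Let $\eta_j=\chi(W/j)$, where $\chi\in C_c^1(\R)$ equals $1$ near $0$. Then $u\eta_j\in\D(\EE^F)$ and $v\eta_j\e^{-W}\in\D(\EE)$. To see this, approximate $u$ and $v$ by uniformly bounded elements of $C_b^1(\Ps_2)$, and use that $\Lam$ and $\Lam_F$ are comparable where $W$ is bounded. We therefore have
\begin{align*}
\Lam_F\big(\eta_jv\,Lu\big)&=-\Lam_F\big(\eta_j\Gamma(u,v)+v\Gamma(u,\eta_j)\big),\\
\Lam_F\big(\eta_ju\,(v-g)\big)&=-\Lam_F\big(\eta_j\Gamma(u,v)+u\Gamma(v,\eta_j)\big).
\end{align*}
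Subtract these identities and let $j\to\infty$, using $\Gamma(\eta_j)\le Cj^{-2}\Gamma(W)$. We get $\Lam_F\big((u-Lu)\mathcal Rg\big)=\Lam_F(ug)$. The symmetry of $\mathcal R$ gives the claim.

(iii) The semigroup $T^F_t$ is contractive on every $L^p(\Lam_F)$. By \eqref{embed} and (ii), the stated law is a regular solution. Now let $k_t$ be the difference of the densities of two regular solutions with the same initial distribution. Then
\begin{equation}\label{FP}
\Lam(uk_t)=\int_0^t\Lam(k_s\,Lu)\,\d s,\qquad u\in\D(A).
\end{equation}
Taking $u=T_\delta v$ with $v\in L^2(\Lam)$, we see that $t\mapsto T_\delta k_t$ is locally Lipschitz in $L^2(\Lam)$, and that
$$\frac{\d}{\d t}\Lam\big((T_\delta k_t)^2\big)=-2\EE(T_\delta k_t)-2\Lam\big(k_t\Gamma(W,T_{2\delta}k_t)\big)\le-\EE(T_\delta k_t)+\Lam\big(\Gamma(W)k_t^2\big).$$
Here we used $\EE(T_{2\delta}k_t)\le\EE(T_\delta k_t)$. Integrating and letting $\delta\to0$ gives
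$$\Lam(k_t^2)+\int_0^t\EE(k_s)\,\d s\le\int_0^t\Lam\big(\Gamma(W)k_s^2\big)\d s .$$
The right-hand side is finite because $p>2$, so $k_s\in\D(\EE)$ for a.e.\ $s$. By \eqref{formbd} and Gronwall's lemma, $k_t=0$.

Suppose that the two solutions give the same law to $(\mu_{t_1},\dots,\mu_{t_j})$. Weight both by a bounded function of these variables. After time $t_j$, the difference of the weighted marginal densities is again locally bounded in $L^p(\Lam)$ and satisfies \eqref{FP}, so it vanishes. By induction all finite-dimensional distributions agree.

(iv) We follow the perturbation method of Aida and Shigekawa \cite{AS}; see also \cite[Sect.~5]{RW}. For $u\in C_b^1(\Ps_2)$ let $v=u\e^{-W/2}\in\D(\EE)$. By \eqref{formbd},
$$\EE(v)\le2\EE^F(u,u)+\tfrac12\Lam\big(\Gamma(W)v^2\big)\le2\EE^F(u,u)+\tfrac12\EE(v)+C\Lam_F(u^2).$$
So the isometry $u\mapsto v$ from $L^2(\Lam_F)$ to $L^2(\Lam)$ is bounded from $\D(\EE^F)$ to $\D(\EE)$. Hence $\D(\EE^F)$ is compactly embedded in $L^2(\Lam_F)$, and the spectrum is discrete. If $\EE^F(u,u)=0$, then $u$ is constant by \eqref{LSI0} with $p=3/2$. Thus there is a spectral gap. Finally, \eqref{LSI0} and \eqref{formbd} yield
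$$\Ent_{\Lam_F}(u^2)=\Ent_\Lam(v^2)+\Lam(Wv^2)\le C\EE^F(u,u)+C\Lam_F(u^2).$$
Together with a spectral gap, this defective inequality implies the logarithmic Sobolev inequality, and hence the decay of entropy \cite[Prop.~5.1.3, Thm.~5.2.1]{BGL}.
\end{proof}

\section{The vanishing noise limit}\label{sec:limit}

We keep the measure $\Lam$ of $(C_1)$, where $m=0$ is allowed, and return to \eqref{PME}.
\begin{enumerate}
\item[$(C_3)$] $F$ is given by \eqref{Fq}, with $\Phi$ Lipschitz and $|\Phi(0)|+\|\na\Phi\|_\infty\le K$. The functions $b,q\in C([0,\infty))$ satisfy $K^{-1}\le b\le K$, $0\le q\le K$, and $\inf_{s\ge a}q(s)>0$ for each $a>0$. Moreover, $\beta(s)=\int_0^sbq$, and $\gamma(x,\mu)=b(\rho_\mu(x))$ for absolutely continuous $\mu$.
\end{enumerate}
We write $W=W_F$ and $P(s)=\int_0^sq$. Then $DW=\na\Phi+\na P(\rho)/\rho$, and
\begin{equation}\label{Wlow}
-C(1+M)\le W\le C\Big(1+M+\int\rho\log^+\!\rho\,\d x\Big).
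\end{equation}

Let $\Lam_\vv=\e^{-W/\vv}\Lam$, without normalization. Let $\mu^\vv$ be the diffusion of the form $\vv\int\Gamma(u,v)\d\Lam_\vv$ in $L^2(\Lam_\vv)$. It arises from Theorem \ref{thm:main}, applied to $F/\vv$, by the time change $t\mapsto\vv t$. So it solves \eqref{SGFe}. Its initial distribution $\m_0^\vv$ is assumed to have bounded free energy in the following sense.
\begin{enumerate}
\item[$(C_4)$] For all small $\vv$, we have $\m_0^\vv\le\e^{(K-W)/\vv}\Lam$ and $\m_0^\vv(M^2)\le K$.
\end{enumerate}

A \emph{probability solution} of \eqref{PME} on $[0,T]$ is a weakly continuous curve of probability measures $\mu_t$, absolutely continuous for a.e.\ $t$, such that for all $\varphi\in C_c^\infty(\R^d)$,
$$\mu_t(\varphi)=\mu_0(\varphi)+\int_0^t\mathcal L_\varphi(\mu_s)\d s,\qquad\mathcal L_\varphi(\rho\,\d x):=\int\big[\beta(\rho)\Delta\varphi-b(\rho)\rho\la\na\Phi,\na\varphi\ra\big]\d x .$$

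\begin{thm}\label{thm:limit}
Assume $(C_1)$, $(C_3)$ and $(C_4)$. Let $T>0$ and $1\le p<2$.
\begin{enumerate}
\item[(i)] Along every sequence $\vv\to0$, the laws of $\mu^\vv$ are tight on $C([0,T];\Ps_p)$.
\item[(ii)] Every limit point is concentrated on probability solutions of \eqref{PME} which satisfy $\int_0^T\!\int|\na\beta(\rho_t)|^2/\rho_t\,\d x\,\d t<\infty$.
\item[(iii)] Suppose in addition that $\mu_0^\vv\to\rho_0\,\d x$ in probability, where $\rho_0\in L^2(\R^d)$, and that
\begin{equation}\label{uniq}
\|\na\Phi\|_\infty\,|b(s)s-b(t)t|\le C|\beta(s)-\beta(t)|,\qquad s,t\ge0 .
\end{equation}
Then \eqref{PME} has exactly one probability solution $(\mu_t)$ starting from $\rho_0\,\d x$, and $\sup_{t\le T}\mathbb W_p(\mu^\vv_t,\mu_t)\to0$ in probability.
\end{enumerate}
\end{thm}

Condition \eqref{uniq} holds if $\Phi=0$. It also holds if $\inf q>0$ and $s\mapsto b(s)s$ is Lipschitz. The next lemma shows that $(C_4)$ is compatible with every initial value of finite entropy.

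\begin{lem}
Let $\mu_0=\rho_0\,\d x\in\Ps_2$ with $\int\rho_0\log^+\!\rho_0\,\d x<\infty$. There are laws $\m_0^\vv\to\delta_{\mu_0}$ which satisfy $(C_4)$ for some $K$.
\end{lem}
\begin{proof}
Modify $G$ by taking the $x_w$, $|w|=n$, independent with law $\mu_0$, and keep the independent part $\phi^\perp$. The new law is absolutely continuous with respect to $G$. Under it, $\mathbb W_2(\mu,\mu_0)\to0$ in probability as $n\to\infty$, by the law of large numbers and because $\|\phi^\perp\|\to0$. The $\rho_w$ in \eqref{clouds} are now independent with mean $\bar\rho=p_{s_n}*\rho_0$. So $\|\rho-\bar\rho\|_{L^2}^2$ has expectation at most $C2^{-n}\sigma_n^{-d}\to0$.

We have $\rho\log^+\!\rho\le2\bar\rho\log^+(2\bar\rho)+4(\rho-\bar\rho)^2$. By Jensen's inequality and \eqref{Wlow}, there is a constant $K_1$ such that $W\le K_1$ with probability tending to one. Hence $E_\delta=\{W\le K_1,\ \mathbb W_2(\cdot,\mu_0)<\delta\}$ has positive $\Lam$-measure for every $\delta>0$. Take $\m_0^\vv=\Lam(\,\cdot\mid E_{\delta(\vv)})$, where $\delta(\vv)\to0$ so slowly that $\Lam(E_{\delta(\vv)})\ge\e^{-1/\vv}$.
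\end{proof}

The proof of Theorem \ref{thm:limit} follows the pattern of the entropy method of Guo, Papanicolaou and Varadhan \cite{GPV}. The dynamics provides a bound on the entropy production, and the main work consists of estimates at a fixed time. Constants $C$ below do not depend on $\vv$, on $n$, or on the law $\m$ under consideration. We put $\kappa=6(d+2)$.

\subsection{A relabelling estimate}

For a probability measure $\m=k\Lam$, let $\E_\m$ denote expectation under its lift $(k\circ\Psi)\,G$ on $\HH$. Under $G$ itself, $\|Q_i\phi\|$ is of order $\sigma_i$. This remains nearly true whatever $k$ is.

\begin{lem}\label{lem:relabel}
For each $i\ge0$ there is a measurable decomposition $Q_i\phi=a_i+b_i$ such that, for every probability measure $\m\ll\Lam$,
$$\E_\m\|a_i\|^2\le C\sigma_i^2\big(i+1+\m(M^2)\big),\qquad\|b_i\|_{L^1(\lam)}\le C\sigma_i^{\kappa}M .$$
\end{lem}
\begin{proof}
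(1) Let $n=i+1$, $N=2^n$, $\sigma=\sigma_n$ and $j=n-\lceil2Hn\rceil\in[0,n-1]$. A \emph{block} is the set of words of length $n$ with a given prefix of length $j$. It has $B=2^{n-j}\in[\sigma^{-2},2\sigma^{-2}]$ elements. Call a block \emph{bad} if it contains a word with $|x_w|>\sigma^{-\kappa-1}M$, and \emph{good} otherwise. Since $\sum_w|x_w|^2\le NM^2$, the union $S\subset[0,1)$ of the intervals in bad blocks satisfies $\lam(S)\le B\sigma^{2\kappa+2}\le2\sigma^{2\kappa}$.

Put $b_i=\eins_SQ_i\phi$ and $a_i=Q_i\phi-b_i$. The bound on $b_i$ follows from the Cauchy--Schwarz inequality. Write $U_n=U_j+U^{\rm good}+U^{\rm bad}$. Here the last two terms collect the $\frac12|\xi_w|^2$ with $j\le|w|<n$ and $S_w\cap S=\varnothing$, respectively $S_w\subset S$. With $E=U_j+U^{\rm good}$ we have $\|a_i\|^2\le C\sigma^2E/N$. So it suffices to show that
\begin{equation}\label{Egoal}
\E_\m E\le\log N!+CN\,\m(M^2).
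\end{equation}

(2) Let $\mathcal G$ be the set of words in good blocks. A permutation $\pi$ of $\mathcal G$ acts on $\phi$ by permuting its restrictions to the intervals $S_w$, $w\in\mathcal G$. This changes neither $\mu$, nor $\mathcal G$, nor $U^{\rm bad}$. We claim that
\begin{equation}\label{Emin}
\min_\pi E(\pi\phi)\le CNM^2 .
\end{equation}
For every $\pi$, \eqref{Un} gives $U_j\le2^j\sigma^{-2}M^2\le NM^2$. Cover the ball of radius $\sigma^{-\kappa-1}M$ by at most $C\sigma^{-(\kappa+2)d}$ disjoint cubes of diameter $\sigma M$. Choose $\pi$ so that it lists the points $x_w$, $w\in\mathcal G$, cube by cube. Then at most $C\sigma^{-(\kappa+2)d}$ good blocks contain points from more than one cube.

Recall that $\xi_w=(x_{w0}-x_{w1})/(2\sigma_{|w|})$. Thus $|\xi_w|\le\sigma^{-\kappa-2}M$ within these exceptional blocks, and $|\xi_w|\le M$ within all other good blocks. Hence
$$U^{\rm good}(\pi\phi)\le\big(N+C\sigma^{-(\kappa+2)(d+2)-2}\big)M^2 .$$
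Since $H\big((\kappa+2)(d+2)+2\big)\le7(d+2)^2H\le1$, this proves \eqref{Emin}.

(3) Fix a possible value $\mathcal G_0$ of $\mathcal G$, and let $G^\perp$ be the law of $\phi^\perp$. On $\{\mathcal G=\mathcal G_0\}$, the lift of $\m$ equals $\e^{-E}\nu$, where
$$\nu=\mathrm{const}\cdot\eins_{\{\mathcal G=\mathcal G_0\}}\,k(\mu)\,\e^{-U^{\rm bad}}\,\d x\,G^\perp(\d\phi^\perp).$$
The measure $\nu$ is invariant under the permutations of $\mathcal G_0$. For any family of at most $N!$ real numbers $E_\pi$, Gibbs' variational principle gives
$$\sum_\pi E_\pi\e^{-E_\pi}\le\Big(\min_\pi E_\pi+\log N!\Big)\sum_\pi\e^{-E_\pi}.$$
Apply this to $E_\pi=E(\pi\phi)$, integrate against $\nu$, and sum over $\mathcal G_0$. In view of \eqref{Emin}, this yields \eqref{Egoal}.
\end{proof}

\subsection{Estimates at a fixed time}\label{ssec:static}

In this subsection $\vv$ is small, and $\m=h\Lam_\vv$ is a probability measure with $h\in\DD^{3/2}$ and $0\le h\le\e^{K/\vv}$. We put
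\begin{equation}\label{zdef}
z=\vv\,\eins_{\{h>0\}}\frac{Dh}h,\qquad\cN=1+\int\big(M^2+\|z\|_\mu^2\big)\d\m ,
\end{equation}
and assume $\cN<\infty$. In Section \ref{ssec:proof}, $-\gamma z$ will be the velocity of the evolving law. Our aim is to show that $z$ is weakly close to $DW$.

The density $k=h\e^{-W/\vv}$ of $\m$ belongs to $\DD^{4/3}$, and $\vv Dk=(z-DW)k$. By \eqref{Wlow}, $k\le\e^{C(1+M)/\vv}$. Consequently,
\begin{equation}\label{kbd}
\Ent_\Lam(k)\le C\cN/\vv,\qquad\|k\|_{L^2(\Lam)}\le\e^{C/\vv^2}.
\end{equation}
Let $n$ be the largest integer with $\vv2^n\le\sigma_n^{3/2}$. Put $N=2^n$, $\sigma=\sigma_n$ and $\theta=\vv N$. Then
\begin{equation}\label{scales}
\tfrac14\sigma^{3/2}\le\theta\le\sigma^{3/2},\qquad N\le\vv^{-1}\le4N^{11/10}.
\end{equation}
As in \eqref{clouds}, we view $\mu$ as a system of $N$ clouds $\rho_w$, and we vary only their centres $x=(x_w)_{|w|=n}$.

Let $Y=\sum_{|w|=n}Y_w(\phi)\eins_{S_w}$ be locally Lipschitz in $x$ for a.e.\ $\phi^\perp$. Suppose that $\|Y\|$ and $\dv_xY=\sum_w\dv_{x_w}Y_w$ have all moments under $G$. Integration by parts in $x$ gives
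\begin{equation}\label{IBP}
\E_\m\la(z-DW)\circ\phi,Y\ra_\HH=\E_\m\la f,Y\ra_\HH-\vv\,\E_\m\dv_xY,
\end{equation}
where
$$f=\vv\Pi_0\phi+\vv\sum_{i<n}2^i\sigma_i^{-2}Q_i\phi$$
is the $\HH$-gradient of $\vv U_n$. Indeed, written in terms of $k$ and $Dk$, the identity holds for $k\in C_b^1(\Ps_2)$, and it extends to $\DD^{4/3}$ by density.

Insert the decompositions of Lemma \ref{lem:relabel} and sum the geometric series, noting that $H\kappa<1$. We obtain $f=f_1+f_2$ with
\begin{equation}\label{force}
\E_\m\|f_1\|^2\le Cn\theta^2\sigma^{-2}\cN\le Cn\sigma\cN,\qquad\|f_2\|_{L^1(\lam)}\le C\theta\sigma^{\kappa-2}M\le C\sigma^{\kappa-1/2}M .
\end{equation}
In the same way, $\phi^\perp=\sum_{i\ge n}(a_i+b_i)$ and the inequality $(1\wedge|a+b|)^2\le2|a|^2+2|b|$ give
\begin{equation}\label{tail}
\E_\m\big\|1\wedge|\phi^\perp|\big\|^2\le Cn\sigma^2\cN .
\end{equation}

The first estimate rests on the fact that independent Brownian motions of the centres act on $\rho$ as the heat flow, along which the internal energy decreases. This is the idea of flow interchange \cite{MMS}.

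\begin{lem}\label{lem:J}
We have $\int\|DW\|_\mu^2\,\d\m\le C\cN/\theta$.
\end{lem}
\begin{proof}
(1) Let $V=\na P(\rho)/\rho$ and $Y=\Pi_n(V\circ\phi)$, so that $Y_w=\int V\rho_w\,\d x$. Put
$$J=\int\frac{q(\rho)}\rho|\na\rho|^2\d x,\qquad\mathcal T=\frac1N\sum_w\int\frac{q(\rho)}\rho|\na\rho_w|^2\d x,\qquad Z_*=\max_w\|\rho_w\|_* .$$
Since $\rho\ge\rho_w/N$, Lemma \ref{lem:Gl} gives $J\le CZ_*$ and $\mathcal T\le CNZ_*$. For $\eta>0$, let $g_\eta(s)=\int_1^sq(t)(t+\eta)^{-1}\d t$ and
$$Y^\eta_w=\int\rho_w\na[g_\eta(\rho)]\,\d x=-\int g_\eta(\rho)\na\rho_w\,\d x .$$
This is a $C^1$-function of the centres. Since $\na_{x_w}\rho_w=-\na\rho_w$,
$$\dv_xY^\eta=\frac1N\sum_w\int g_\eta'(\rho)|\na\rho_w|^2\d x-N\int g_\eta'(\rho)|\na\rho|^2\d x .$$
We apply \eqref{IBP} to $Y^\eta$ and let $\eta\to0$ by dominated convergence. As $\la V\circ\phi,Y\ra_\HH=\|Y\|^2$, the result is
$$\theta\,\E_\m J+\E_\m\|Y\|^2=\E_\m\la(z-\na\Phi)\circ\phi-f_1-f_2,Y\ra_\HH+\vv\,\E_\m\mathcal T .$$
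By Young's inequality and \eqref{force},
$$\theta\,\E_\m J\le C\cN+\E_\m\Xi,\qquad\Xi:=\|f_2\|_{L^1(\lam)}\max_w|Y_w|+\vv\mathcal T .$$
Since $\|V\|_\mu^2\le KJ$, it remains to prove that $\E_\m\Xi\le C\cN$.

(2) Let $r_w=\|\phi^\perp\|_{L^\infty(S_w)}$. Then $\rho_w$ is supported in the ball of radius $r_w$ around $x_w$. Splitting the integral at the level $\rho_w=(2+r_w)^{-2d}$ shows that $\int\rho_w(\log^-\!\rho_w)^2\d x\le C\log^2(2+r_w)$. Moreover, $|g_\eta(s)|\le K|\log s|$ and $\rho_w/N\le\rho\le CZ_*$. Therefore
\begin{equation}\label{Ysup}
|Y_w|\le K\,I(\rho_w)^{1/2}\Big(\int\rho_w\log^2\!\rho\,\d x\Big)^{1/2}\le CZ_*^{1/2}\log\big(NZ_*(2+r_w)\big).
\end{equation}
Next we split $\mathcal T$ at the sphere of radius $L=\sigma^{-\kappa}$. Inside it, we use $N^{-1}\sum_w|\na\rho_w|^2\le CZ_*\rho$, which follows from Lemma \ref{lem:Gl}. Outside it, only clouds with $|x_w|+r_w>L$ contribute, each at most $KI(\rho_w)$. Hence
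\begin{equation}\label{Tbd}
\mathcal T\le CZ_*\Big(L^d+L^{-2}\Big(NM^2+\sum_wr_w^2\Big)\Big).
\end{equation}

(3) Let $\Omega$ be the event that $Z_w\le\vv^{-9\alpha}$ and $r_w\le\vv^{-2}$ for all $|w|=n$. By Proposition \ref{prp:smooth}, $G(\Omega^c)\le CN\e^{-1/\vv^3}$. By \eqref{Ysup} and \eqref{Tbd}, $\|\Xi\|_{L^4(G)}\le\vv^{-C}$. So \eqref{kbd} and H\"older's inequality give, for small $\vv$,
\begin{equation}\label{offO}
\E_\m\big[\eins_{\Omega^c}(\Xi+Z_*)\big]\le1 .
\end{equation}
On $\Omega$, \eqref{clouds} and \eqref{scales} imply
\begin{equation}\label{Zstar}
Z_*\le\vv^{-1/3},\qquad Z_*\le CN^{11\alpha}=C\sigma^{-11(d+2)}\le CL^2 .
\end{equation}
By \eqref{force} and \eqref{Ysup}, the first term of $\Xi$ is then at most $Cn\sigma^{(d+1)/2}M\le CM$. Since $L^{d+2}\le N\le1/\vv$, the second is at most $C(1+M^2+\vv\sum_wr_w^2)$.

Under $G$, the $r_w$ are independent copies of $\sigma r$. The entropy inequality and \eqref{kbd} give $\E_\m\sum_wr_w^2\le C(\Ent_\Lam(k)+N)\le C\cN/\vv$. Thus $\E_\m\Xi\le C\cN$.
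\end{proof}

Let $\mathscr S$ be the set of probability densities on $\R^d$, with the $L^1$-metric.

\begin{prp}\label{prp:balance}
Let $X:\R^d\times\mathscr S\to\R^d$ satisfy $|X|\le1$ and
$$|X(y,\rho)-X(y',\rho')|\le\log(1/\vv)\,|y-y'|+\vv^{-1/2}\|\rho-\rho'\|_{L^1}.$$
Then
$$\Big|\int\la z-DW,X(\cdot,\rho_\mu)\ra_\mu\,\m(\d\mu)\Big|\le C\cN\vv^{H/5}.$$
\end{prp}
\begin{proof}
Take $Y_w=X(x_w,\rho)$, and note that $\log(1/\vv)\le Cn$. Then $|X(\phi,\rho)-Y|\le Cn(1\wedge|\phi^\perp|)$. By Lemma \ref{lem:J} and \eqref{tail},
$$\E_\m\big|\la(z-DW)\circ\phi,X(\phi,\rho)-Y\ra_\HH\big|\le Cn\,(\cN/\theta)^{1/2}(n\sigma^2\cN)^{1/2}\le C\cN n^{3/2}\sigma^{1/4}.$$
The map $x_w\mapsto\rho\in L^1$ is Lipschitz with constant $CZ_*/N$. So $\vv|\dv_xY|\le C(n\theta+\vv^{1/2}Z_*)$. By \eqref{IBP}, \eqref{force}, \eqref{offO} and \eqref{Zstar},
$$\big|\E_\m\la(z-DW)\circ\phi,Y\ra_\HH\big|\le C\cN\big(\sqrt{n\sigma}+n\theta+\vv^{1/6}\big).$$
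The claim follows, since $\sigma\le C\vv^{10H/11}$ by \eqref{scales}.
\end{proof}

The nonlinear terms require strong compactness. The next lemma plays the role of the two-block estimate of \cite{GPV}. We write $B_R$ for the ball of radius $R$ around $0$.

\begin{lem}\label{lem:block}
For $R>0$ and $\vv^{1/(2d)}\le\delta\le1$,
$$\int\|P(\rho)-p_\delta*P(\rho)\|_{L^1(B_R)}\,\d\m\le C\cN\sqrt\delta+C_R\,\cN\vv^{H/5}.$$
\end{lem}
\begin{proof}
Let $\ell=\vv^{1/(2d)}$, $g=(p_\ell-p_\delta)*P(\rho)$ and $\Theta(s)=((\vv^{-1/4}s)\wedge1)\vee(-1)$. Define
$$X(\cdot,\rho)=\int_\ell^\delta\na p_s*\Theta(g)\,\d s .$$
We have $\|\na^jp_s\|_{L^1}\le Cs^{-j/2}$ for $j=1,2$, and $\|p_\ell\|_\infty\le C\vv^{-1/4}$. Hence $|X|\le C\sqrt\delta$, and a fixed multiple of $X$ satisfies the hypotheses of Proposition \ref{prp:balance}. Since $\dv X=(p_\delta-p_\ell)*\Theta(g)$,
$$\la DW-\na\Phi,X\ra_\mu=-\int P(\rho)\dv X\,\d x=\int g\,\Theta(g)\,\d x\ge\|g\|_{L^1(B_R)}-\vv^{1/4}|B_R| .$$
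Proposition \ref{prp:balance} now gives the claimed bound with $g$ in place of $P(\rho)-p_\delta*P(\rho)$. Finally,
$$\|P(\rho)-p_\ell*P(\rho)\|_{L^1}\le C\sqrt\ell\,\|\na P(\rho)\|_{L^1}\le C\sqrt\ell\,\|DW-\na\Phi\|_\mu .$$
By Lemma \ref{lem:J}, the $\m$-integral of this is at most $C(\cN\ell/\theta)^{1/2}$, and $\ell/\theta\le4\vv^{1/(2d)-3H/2}\le4\vv^H$.
\end{proof}

\subsection{Passage to the limit}\label{ssec:proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Steps (1) and (2) prove (i), Steps (3)--(5) prove (ii), and Step (6) proves (iii). Constants may now depend on $T$.

(1) \emph{Entropy production.} The law of $\mu_t^\vv$ is $\m_t^\vv=h_t\Lam_\vv$, where $h_t$ is the image of $h_0$ under a symmetric Markov semigroup. Thus $0\le h_t\le\e^{K/\vv}$, and $h_t\in\DD^{3/2}$ for $t>0$. Define $z^\vv_t$ and $\cN^\vv_t$ by \eqref{zdef}. For $u\in\DD$,
\begin{equation}\label{cont}
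\m_t^\vv(u)-\m_0^\vv(u)=-\int_0^t\!\!\int\la\gamma Du,z_s^\vv\ra_\mu\,\d\m_s^\vv\,\d s .
\end{equation}
Differentiating $\Lam_\vv\big((h_t+\eta)\log(h_t+\eta)\big)$ in $t$ and letting $\eta\downarrow0$, we find
$$\int_0^t\!\!\int\la\gamma z_s^\vv,z_s^\vv\ra_\mu\,\d\m_s^\vv\,\d s=\vv\,\m_0^\vv(\log h_0)-\vv\,\m_t^\vv(\log h_t)\le K-\m_t^\vv(W).$$
The inequality holds because the entropy of $\m_t^\vv$ relative to $\Lam$ is non-negative. By \eqref{Wlow}, the right-hand side is at most $C(1+\sqrt{y_t})$, where $y_t=\m_t^\vv(M^2)$. Now \eqref{cont} with $u=M^2$ gives $y_t\le C(1+\sqrt{y_t}+\int_0^ty_s\d s)$. By Gronwall's lemma,
\begin{equation}\label{apriori}
\sup_{t\le T}\m_t^\vv(M^2)+\int_0^T\cN_t^\vv\,\d t\le C .
\end{equation}

(2) \emph{Tightness of the paths.} Let $u\in\DD$ be continuous with $\|Du\|_\mu\le1$. Its martingale part has quadratic variation with rate at most $2K\vv$. The law of $\mu^\vv$ is at most $\e^{K/\vv}$ times the stationary path measure with marginal $\Lam_\vv$. Also $\Lam_\vv(M\le R)\le\e^{C(1+R)/\vv}$, by \eqref{Wlow}.

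By \eqref{apriori}, the event $M(\mu^\vv_0)\vee M(\mu^\vv_T)>R$ has probability at most $C/R^2$. On its complement we use \eqref{LZ} and apply the exponential martingale inequality to the forward and to the backward martingale. For $0<\delta\le T$, this gives
$$\PP\Big(\sup_{|t-s|\le\delta}|u(\mu_t^\vv)-u(\mu_s^\vv)|>a\Big)\le\frac C{R^2}+\frac C\delta\exp\Big[\frac1\vv\Big(C(1+R)-\frac{a^2}{C\delta}\Big)\Big].$$
With $u=(1+M^2)^{1/2}$, $\delta=T$ and $a$ large, we see that $\sup_tM(\mu_t^\vv)$ is tight. The sets $\{M\le R\}$ are compact in $\Ps_p$. With $u=\mu(\varphi)$, $\varphi\in C_c^\infty$, and $\delta$ small, we obtain equicontinuity in probability. Together these facts prove (i).

(3) \emph{Strong compactness.} Let the laws of $\mu^\vv$ converge to $\PP$ along a sequence $\vv\to0$, and let $\m_t$ be the marginals of $\PP$. Regard $\n^\vv=\d t\,\m_t^\vv(\d\mu)$ as a measure on $[0,T]\times\mathscr S$. By $(C_3)$, $P$ is a homeomorphism of $[0,\infty)$, and $|s-s'|\le a+C_a|P(s)-P(s')|$ for every $a>0$.

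Put $\rho^{R,\delta}=\eins_{B_R}P^{-1}(p_\delta*P(\rho))$. By the Arzel\`a--Ascoli theorem, $\{\rho^{R,\delta}:\rho\in\mathscr S\}$ is relatively compact in $L^1$. Lemma \ref{lem:block} and \eqref{apriori} give
$$\limsup_{\vv\to0}\int\|\rho-\rho^{R,\delta}\|_{L^1}\,\d\n^\vv\le C\big(R^{-2}+a|B_R|+C_a\sqrt\delta\big).$$
Choosing $R$, then $a$, then $\delta$, we can make this arbitrarily small. Hence $(\n^\vv)$ is tight on $[0,T]\times\mathscr S$. Its only possible limit is $\n=\d t\,\m_t(\d\mu)$, so $\n^\vv\to\n$ weakly on $[0,T]\times\mathscr S$.

(4) \emph{The limiting velocity.} A \emph{test field} is a finite sum $X=\sum_i\Theta_i(t,\rho)X_i(y)$, where the $\Theta_i$ are bounded and Lipschitz on $[0,T]\times\mathscr S$ and $X_i\in C_c^\infty(\R^d,\R^d)$. Test fields are dense in the space $\mathbb K$ of vector fields that are square integrable for $\rho(y)\d y\,\n(\d t,\d\rho)$. Proposition \ref{prp:balance}, \eqref{apriori} and Step (3) give
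$$\lim_{\vv\to0}\int\la z^\vv,X\ra_\mu\,\d\n^\vv=\iint\big[\rho\la\na\Phi,X\ra-P(\rho)\dv X\big]\d y\,\d\n .$$
By \eqref{apriori}, the modulus of the left-hand side is at most $C\|X\|_{\mathbb K}$. So it equals $\la z,X\ra_{\mathbb K}$ for some $z\in\mathbb K$. It follows that $\na P(\rho)+\rho\na\Phi=\rho z$ in the sense of distributions, for $\n$-a.e.\ $(t,\rho)$. In particular $P(\rho)\in W^{1,1}$, and $\na\beta(\rho)=b(\rho)\na P(\rho)$ by the chain rule. This proves the integrability asserted in (ii).

Let $\varphi\in C_c^\infty$, $g\in C^1(\R)$ and $\bar X=g'(\mu(\varphi))\,b(\rho)\na\varphi$. For each test field $X$, the function $(t,\rho)\mapsto\|\bar X-X\|_\mu^2$ is bounded and continuous on $[0,T]\times\mathscr S$. Therefore
$$\limsup_{\vv\to0}\Big|\int\la z^\vv,\bar X-X\ra_\mu\,\d\n^\vv\Big|\le C\|\bar X-X\|_{\mathbb K}.$$
By density, $\int\la z^\vv,\bar X\ra_\mu\d\n^\vv\to\la z,\bar X\ra_{\mathbb K}$. Passing to the limit in \eqref{cont} with $u=g(\mu(\varphi))$, we obtain
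\begin{equation}\label{Liouville}
\E_\PP\Big[g(\mu_T(\varphi))-g(\mu_0(\varphi))-\int_0^Tg'(\mu_t(\varphi))\,\mathcal L_\varphi(\mu_t)\,\d t\Big]=0 .
\end{equation}

(5) \emph{From marginals to paths.} Let $s<t\le T$, and let $\Theta$ be a continuous function of the path on $[0,s]$, with values in $[1,2]$. Weight the law of $\mu^\vv$ by $\Theta$ and normalize. By the Markov property, $\mu^\vv_{s+\cdot}$ is then the same diffusion, with an initial law at most $2\m_s^\vv$. This law satisfies $(C_4)$ with a larger $K$. So \eqref{Liouville} also holds on $[s,t]$ with the weight $\Theta$.

Hence $g(\mu_t(\varphi))-\int_0^tg'(\mu_s(\varphi))\mathcal L_\varphi(\mu_s)\d s$ is a bounded continuous $\PP$-martingale. Compare the cases $g(y)=y$ and $g(y)=y^2$ by It\^o's formula. The first martingale has zero quadratic variation, so it is constant. Letting $\varphi$ run through a countable set that is dense in $C_c^2$, we obtain (ii).

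(6) \emph{Uniqueness of the limit.} We use the $H^{-1}$-method of \cite{BC,BR}. Let $\|v\|_{-1}^2=\la v,(1-\Delta)^{-1}v\ra_{L^2}$. If $\partial_tv=\Delta g+\dv j$ with $v,g,j\in L^2((0,T)\times\R^d)$, then
\begin{equation}\label{Hm1}
\frac12\frac\d{\d t}\|v\|_{-1}^2\le-\la g,v\ra_{L^2}+\big(\|g\|_{L^2}+\|j\|_{L^2}\big)\|v\|_{-1}.
\end{equation}
Let $\rho$ be a probability solution starting from $\rho_0$. Take $v=\tau_\delta*\rho$, $g=\tau_\delta*\beta(\rho)$ and $j=\tau_\delta*(b(\rho)\rho\na\Phi)$. By $(C_3)$, $|g|+|j|\le Cv$ and $g\ge c(v-1)$ for some $c>0$. So \eqref{Hm1} and Gronwall's lemma bound $\int_0^T\|v\|_{L^2}^2\d t$ uniformly in $\delta$. Hence $\rho\in L^2((0,T)\times\R^d)$.

Now apply \eqref{Hm1} to the difference $v=\rho-\rho'$ of two solutions, with $g=\beta(\rho)-\beta(\rho')$. We have $\la g,v\ra_{L^2}\ge K^{-2}\|g\|_{L^2}^2$, and $|j|\le C|g|$ by \eqref{uniq}. Gronwall's lemma gives $v=0$. So all limit points in (ii) equal the Dirac mass at one solution, which proves (iii).
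\end{proof}

\end{document}
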